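\documentclass{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\def\POm{\mathrm{P}\Omega}
\def\cL{\mathcal L}
\def\cK{\mathcal K}
\def\cE{\mathcal E}
\def\ov{\overline}
\def\2{^{(2)}}

\begin{document}

\title[The $2$-closure of a solvable permutation group]{The composition factors of the $2$-closure of a solvable permutation group}
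\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a solvable permutation group on a finite set $\Omega$. Its $2$-closure, the group of all permutations preserving every orbit of $G$ on $\Omega\times\Omega$, may be nonsolvable. We prove that the nonabelian simple groups which occur as composition factors of such closures are exactly the alternating groups of prime power degree, the groups $\PSL(d,q)$, and $\PSp(4,3)$. We also prove that the $2$-closure is solvable unless $G$ involves a $2$-transitive group of degree at least~$5$ or one of finitely many other groups, and we find all sets $\pi$ of primes for which every solvable $\pi$-group has solvable $2$-closure.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be a finite set and let $G\le\sym(\Omega)$. The permutations that preserve every orbit of $G$ on $\Omega^m$ form a group $G^{(m)}$, the {\it $m$-closure} of $G$. Wielandt~\cite{W} showed that if $G$ is a $p$-group or has odd order, then the same is true of $G\2$. O'Brien, Ponomarenko, Vasil'ev, and Vdovin~\cite{OPVV} proved that solvability passes from $G$ to $G^{(m)}$ for $m\ge3$. Ponomarenko, Skresanov, and Vasil'ev~\cite{PSV} proved the analogue, for $m\ge4$ and $d\ge25$, for groups with no section $\alt(d)$.

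The case $m=2$ is the one that concerns graphs, since $G\2$ is the automorphism group of the colored digraph formed by the orbits of $G$ on pairs. Here solvability can be lost: the $2$-closure of $\AGL(1,q)$ is $\sym(q)$. This raises two questions. Which simple groups can appear in the $2$-closure of a solvable group, and when do none appear? On the first, Ponomarenko asked whether all composition factors are cyclic or alternating \cite[Problem~19.67]{Kou}. This is true for supersolvable groups~\cite{PV}, but Skresanov~\cite{Skr} showed that it is false in general. The second question is recorded as open in~\cite{OPVV}.

Our main result answers the first question completely.

\begin{theorem}\label{A}
A nonabelian simple group is a composition factor of the $2$-closure of a solvable permutation group if and only if it is isomorphic to
$$
\alt(q),\qquad \PSL(d,q),\qquad\text{or}\qquad \PSp(4,3),
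$$
where $q$ is a prime power.
\end{theorem}

Thus linear groups of every dimension and over every finite field occur, while no sporadic group and no exceptional group of Lie type does.

On the second question, we show that $2$-transitivity is the only source of nonsolvability, with finitely many exceptions.

\begin{theorem}\label{B}
There is a finite set $\cE$ of solvable permutation groups with nonsolvable $2$-closures such that the following holds. The $2$-closure of a solvable permutation group $G$ is solvable, unless $G$ has a section isomorphic to a $2$-transitive group of degree at least $5$ or to a member of $\cE$.
\end{theorem}

This characterizes the section-closed classes of solvable groups whose members have solvable $2$-closure in every action. We do not determine $\cE$; it is nonempty by Example~\ref{golay}. For classes that are also closed under extensions, there are no exceptions.

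\begin{theorem}\label{C}
Let $\pi$ be a set of primes. Every solvable permutation $\pi$-group has solvable $2$-closure if and only if there is no prime power $q\ge5$ such that $q(q-1)$ is a $\pi$-number.
\end{theorem}

For instance, if $r$ is an odd prime, then $\{2,r\}$ has this property exactly when $r$ is neither a Fermat prime nor a Mersenne prime.

The proofs are arranged as follows. In Section~\ref{s2} we reduce to affine groups and construct the examples needed for Theorem~\ref{A}. What remains is to study the linear groups that have the same orbits on vectors as a solvable subgroup. Section~\ref{s3} contains the reductions for such groups; they follow the pattern of \cite{OPVV,PSV,XGLP}. Two cases do not reduce. For higher closures, normalizers of groups of symplectic type and almost quasisimple groups can be handled by small bases, but we have only a single vector at our disposal. In Section~\ref{s4} we show that single vectors nevertheless determine the orbits on $E/Z(E)$, where $E$ is the subgroup of symplectic type. This permits an induction in which the characteristic changes. In Section~\ref{s5} we treat the quasisimple case by covering the space with fixed subspaces and using the factorization theorem of Li and Xia~\cite{LX}. Theorem~\ref{A} is proved in Section~\ref{s6}, and Theorems~\ref{B} and~\ref{C} in Section~\ref{s7}. The results depend on the classification of finite simple groups, but require no new machine computation.

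\section{Two-equivalent groups}\label{s2}
Two permutation groups on $\Omega$ are {\it $2$-equivalent} if they have the same orbits on $\Omega^2$. We write $G^\Delta$ for the group induced on $\Delta$ by its setwise stabilizer in $G$, and $G^\infty$ for the last term of the derived series of $G$. Let $\cL$ be the set of nonabelian simple groups listed in Theorem~\ref{A}. It contains $\alt(m)$ for $5\le m\le9$, and each of its members has order divisible by~$3$.

\begin{lemma}\label{prim}
Let $G\le H$ be $2$-equivalent and let $T$ be a composition factor of $H$. There are $2$-equivalent primitive groups $G^*\le H^*$ such that $G^*$ is a section of $G$ and $T$ is a composition factor of $H^*$. The same holds if ``$2$-equivalent'' is replaced in both places by ``having the same orbits on subsets''.
\end{lemma}
\begin{proof}
In both situations $G$ and $H$ have the same orbits and the same invariant equivalence relations. The hypothesis passes to the groups induced on an orbit, on a system of blocks, and on a block $\Delta$. For the last of these, note that an element of $G$ which maps a point of $\Delta$ into $\Delta$ stabilizes $\Delta$.

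If $H$ is intransitive, then it is a subdirect product of its constituents. If $H$ is imprimitive, then its kernel on a system of blocks is a subdirect product of normal subgroups of the groups $H^\Delta$. In either case $T$ is a composition factor of one of the induced groups, and we use induction on the degree.
\end{proof}

\begin{lemma}\label{subsets}
Let $G\le H$ have the same orbits on subsets, where $G$ is solvable and $H$ is not. Then every nonabelian composition factor of $H$ is $\alt(5)$ or $\PSL(3,2)$, and $G$ has a $2$-transitive section of degree $5$ or $8$.
\end{lemma}
\begin{proof}
By Lemma~\ref{prim} we may assume that both groups are primitive. Seress~\cite{Ser} listed all primitive groups that share their orbits on subsets. In his list, a solvable $G$ and a nonsolvable $H\ge G$ occur only for $G=\AGL(1,5)$, $H=\sym(5)$, and for $G=\AGL(1,8)$ or $\AGaL(1,8)$, $H=\AGL(3,2)$.
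\end{proof}

The next lemma is close to results of~\cite{LPS88}; we give a direct proof.

\begin{lemma}\label{affine}
Let $G\le H$ be $2$-equivalent primitive groups on $\Omega$, where $G$ is solvable with socle $V$. If $V$ is not normal in $H$, then all nonabelian composition factors of $H$ belong to $\cL$, and $G$ has a $2$-transitive section of degree at least $5$.
\end{lemma}
\begin{proof}
The degree is a power of a prime $p$. If the socle $V_1$ of $H$ is abelian, then $VV_1$ is a normal $p$-subgroup of the primitive group $GV_1$, whence $V=V_1$. So the socle is $T^t$, where $T$ is nonabelian simple. By the O'Nan--Scott theorem, $\Omega=\Delta^t$ and $H\le K\wr\sym(t)$ in product action, where $t\ge1$ and $K$ is primitive on $\Delta$ with socle $T$. We may take $K$ to be the group induced on the first coordinate by its stabilizer in $H$. Let $J\le K$ be the corresponding group for $G$.

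Every set of coordinates is the set where some two points of $\Omega$ differ. Hence $G$ and $H$ have the same orbits on sets of coordinates, and Lemma~\ref{subsets} applies to this action. Points differing only in the first coordinate show that $J$ and $K$ are $2$-equivalent.

By Guralnick's theorem on subgroups of prime power index~\cite{Gur}, either $K$ is $2$-transitive, or $|\Delta|=27$ and $K$ has subdegrees $1,10,16$. The latter is impossible, because then $J\le\AGL(3,3)$ has order prime to $5$. So $J$ is $2$-transitive. By the same theorem, $T$ is $\alt(\Delta)$, a group $\PSL(d,q)$, or a Mathieu group of degree $p\in\{11,23\}$. In the last case $J=\AGL(1,p)$, which does not lie in $K$. Thus $T\in\cL$. Since $K/T$ is solvable, the lemma follows.
\end{proof}

We now show that every member of $\cL$ occurs. The group $\AGL(1,q)$ accounts for $\alt(q)$.

\begin{example}\label{ex1}
Let $V=\GF(4)^3$ and $G=V\rtimes\GU(3,2)$. This group is solvable and primitive, with subdegrees $1,27,36$. The two orbits of $\GU(3,2)$ on nonzero vectors are distinguished by the hermitian norm, which is a quadratic form of minus type over $\GF(2)$. If $V$ were not normal in $G\2$, then by the proof of Lemma~\ref{affine} there would be a subdegree $t(|\Delta|-1)\in\{14,63\}$. So $G\2=V\rtimes O^-(6,2)$, and $O^-(6,2)\cong\PSp(4,3).2$.
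\end{example}

\begin{example}\label{ex2}
Let $\tau:\GF(q^d)\to\GF(q)$ be the trace. Let $\Omega$ consist of the symbols $(x,a)_i$ with $x\in\GF(q^d)$, $a\in\GF(q)$, and $i\in\{0,1\}$. Let $\sigma$ interchange $(x,a)_0$ and $(x,a)_1$. For $u,\lambda\in\GF(q^d)$, $\lambda\ne0$, and $c\in\GF(q)$, define
\begin{align*}
t_{u,c}&:\ (x,a)_0\mapsto(x+u,a+c)_0, &&(y,b)_1\mapsto(y,b+\tau(uy)-c)_1,\\
m_\lambda&:\ (x,a)_0\mapsto(\lambda x,a)_0, &&(y,b)_1\mapsto(\lambda^{-1}y,b)_1.
\end{align*}
The $t_{u,c}$ and their conjugates under $\sigma$ generate a group $P$ whose commutators lie in the central subgroup $\{t_{0,c}\}$. It is normalized by the dihedral group generated by $\sigma$ and the $m_\lambda$. The product $G$ of these two groups is solvable and transitive.

The following relations are $G$-invariant:
\begin{align*}
R_c&=\{((x,a)_i,(x,a+c)_i)\},\qquad R=\{((x,a)_i,(y,b)_i):\ x\ne y\},\\
S_c&=\{((x,a)_i,(y,b)_{1-i}):\ \tau(xy)-a-b=c\}.
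\end{align*}
The elements $m_\lambda$ and $\sigma t_{u,0}\sigma$ fix $(0,0)_0$, and generate a group that is transitive on its neighborhood in each of these relations. So these are the orbits of $G$ on $\Omega^2$.

Let $h\in G\2$ fix $(0,0)_0$ and $(0,0)_1$. Since $h$ preserves the $S_c$, it preserves the second coordinate of every point. Since it also preserves the $R_c$, it has the form
$$
(x,a)_0\mapsto(f(x),a)_0,\qquad(y,b)_1\mapsto(f^*(y),b)_1,
$$
where $\tau(f(x)f^*(y))=\tau(xy)$ for all $x,y$. The trace form is nondegenerate, so $f\in\GL(d,q)$ and $f^*$ is its contragredient. Conversely, every such map lies in $G\2$ and normalizes $P$. Finally, $P$ is transitive on the pairs in $S_0$ with $i=0$. Hence $P\rtimes\GL(d,q)$ has index $2$ in $G\2$.
\end{example}

\section{Reducing to primitive linear groups}\label{s3}
Let $V$ be a vector space over $\GF(p)$. We call $(G,H)$ a {\it pair} on $V$ if $G\le H\le\GL(V)$, the group $G$ is solvable, and $G$ and $H$ have the same orbits on $V$. The last condition means that $V\rtimes G$ and $V\rtimes H$ are $2$-equivalent. A subspace is a {\it TI-subspace} if its distinct images under $H$ intersect in zero. The following is immediate from the definitions.

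\begin{lemma}\label{basic}
Let $(G,H)$ be a pair on $V$.
\begin{enumerate}
\item[(i)] If $U$ is an $H$-invariant subspace, then $G$ and $H$ induce pairs on $U$ and $V/U$.
\item[(ii)] If $U$ is a TI-subspace, then $(G^U,H^U)$ is a pair.
\item[(iii)] If $H$ permutes the summands of $V=V_1\oplus\dots\oplus V_t$, then each $V_i$ is a TI-subspace, and $G$ and $H$ have the same orbits on sets of summands.
\item[(iv)] Every orbit of a subnormal subgroup of $H$ has length dividing $|G|$.
\end{enumerate}
\end{lemma}

Let $M\trianglelefteq H$, and assume that $V$ is a homogeneous $M$-module; this is automatic if $H$ is a primitive linear group. The algebra spanned by $M$ is simple. Let $F=\GF(q)$ be its center and $X$ its irreducible module. Then
\begin{equation}\label{tens}
V=X\otimes_FY,
\end{equation}
and $M$ acts on the first factor, absolutely irreducibly over $F$. By the Skolem--Noether theorem, each $h\in H$ has the form $h_X\otimes h_Y$, where the semilinear maps $h_X$ and $h_Y$ are unique up to scalars. For $J\le H$, let $J(X)\le\GaL(X)$ consist of all possible $h_X$ with $h\in J$, and define $J(Y)$ similarly. These groups contain $F^\times$. A {\it point} of an $F$-space is a $1$-dimensional $F$-subspace.

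\begin{lemma}\label{tensor}
If $(G,H)$ is a pair, then so are $(G(X),H(X))$ and $(G(Y),H(Y))$. Every nonabelian composition factor of $H$ is a composition factor of $H(X)$ or $H(Y)$.
\end{lemma}
\begin{proof}
If $(x\otimes y)^h=(x\otimes y)^g\ne0$, then $x^{h_X}\in F^\times x^{g_X}$ and $y^{h_Y}\in F^\times y^{g_Y}$. Modulo scalars, $H$ is a subdirect product of $H(X)/F^\times$ and $H(Y)/F^\times$.
\end{proof}

Recall that a {\it component} is a subnormal quasisimple subgroup. Let $L_1,\dots,L_t$ be a conjugacy class of components of $H$, and assume that $M=L_1\cdots L_t$ is irreducible on $V$. The algebras spanned by the $L_i$ are simple and commute. Their centers are subfields of $F$ of equal order which generate $F$, so all of them equal $F$. Hence
$$
V=X_1\otimes_F\dots\otimes_FX_t,
$$
where $X_i$ is an irreducible $\GF(p)L_i$-module, and $H$ permutes the factors. Let $G_i$ and $H_i$ be the normalizers of $L_i$ in $G$ and $H$. The {\it $i$-rank} of a vector is its rank as an element of the tensor product of $X_i$ and the product of the other factors.

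\begin{lemma}\label{induced}
In this situation, let $(G,H)$ be a pair. Then each $(G_i(X_i),H_i(X_i))$ is a pair. If $t\ge3$, then $G$ and $H$ have the same orbits on sets of factors.
\end{lemma}
\begin{proof}
Choose independent vectors $a_i,b_i\in X_i$. If $|I|\ge2$, then
$$
\Big(\bigotimes_{i\in I}a_i+\bigotimes_{i\in I}b_i\Big)\otimes\bigotimes_{i\notin I}a_i
$$
has $i$-rank $2$ for $i\in I$ and $1$ otherwise. So $G$ and $H$ have the same orbits on sets of at least two factors. Taking complements gives the second statement.

If $t=2$ and $G$ fixes both factors, then we apply Lemma~\ref{tensor} to $(G,H_1)$. Otherwise $G$ is transitive on the factors. Let $\Delta$ be an orbit of $G$ on the union of the point sets of the $X_i$. The set of simple tensors whose factors all lie in $\Delta$ is $G$-invariant, and so $H$-invariant. Every member of $\Delta$ is a factor of such a tensor. Hence $\Delta$ is $H$-invariant, which proves the first statement.
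\end{proof}

Let $r$ be a prime. We say that an $r$-group has {\it symplectic type} if $r$ is odd and it is extraspecial of exponent $r$, or $r=2$ and it is extraspecial or a central product of an extraspecial group and a cyclic group of order~$4$.

\begin{lemma}\label{fitting}
Let $H\le\GL(V)$ be primitive and nonsolvable, with no components. Let $Z$ be a maximal abelian normal subgroup of $H$, and let $C=C_H(Z)$. Then $H/C$ is abelian, and $C/Z$ embeds in $\prod_r\aut(E_r)$, where the $E_r$ are normal $r$-subgroups of $H$ of symplectic type, for distinct primes $r$. Moreover, $H$ has a normal subgroup $E$ of symplectic type such that $E/Z(E)$ is an irreducible $H$-module.
\end{lemma}
\begin{proof}
By primitivity $Z$ is cyclic, so $H/C$ is abelian. Every abelian normal subgroup of $H$ contained in $C$ lies in $Z$. Hence the characteristic abelian subgroups of $O_r(C)$ are cyclic and central. By P.~Hall's theorem \cite[23.9]{Asch}, a nonabelian $O_r(C)$ is the product of its center and a characteristic subgroup $E_r$ of symplectic type. The Fitting subgroup of $C$ contains its centralizer in $C$, which gives the embedding. As $C\ne Z$, some $E_r$ exists. Let $E$ be the preimage of a minimal $H$-invariant subspace of $E_r/Z(E_r)$. It is nonabelian, so this subspace is nondegenerate for the commutator form, and $E$ has symplectic type.
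\end{proof}

We shall twice use a standard estimate.

\begin{lemma}\label{fix}
Let $g\in\PGaL(n,q)$ have prime order, where $n\ge2$. If $g\notin\PGL(n,q)$, then the proportion of points fixed by $g$ is less than $2q^{-(n-1)/2}$. If $g\in\PGL(n,q)$ and all its eigenspaces have codimension at least $a$, where $0<a\le n/2$, then this proportion is less than $2q^{-a}$.
\end{lemma}
\begin{proof}
In the first case, by Hilbert's Theorem~90, the fixed points form a subgeometry over a proper subfield. In the second case, let $d_i$ be the dimensions of the eigenspaces. Since $(q^d-1)/d$ increases with $d$, we have $\sum(q^{d_i}-1)\le2(q^{n-a}-1)$.
\end{proof}

\section{Primitive linear groups: subgroups of symplectic type}\label{s4}
In this section $(G,H)$ is a pair on $V$, and $E\trianglelefteq H$ is an irreducible $r$-group of symplectic type. Define $F=\GF(q)$ as in~\eqref{tens} with $M=E$. Then $q\equiv1\pmod{|Z(E)|}$, the group $W=E/Z(E)$ is a symplectic space of dimension $2k$ over $\GF(r)$, and $n=\dim_FV=r^k$. Let $N$ be the normalizer of $E$ in $\GL(V)$. The group $N/F^\times$ embeds in $\aut(E)$, so the kernel of $N$ on $W$ is solvable. If $E$ is an extraspecial $2$-group, then $q=p$, squaring defines a quadratic form on $W$, and $N^W=O^\pm(2k,2)$. See \cite[\S4.6]{KL}.

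\begin{theorem}\label{sympl}
The groups $G$ and $H$ have the same orbits on the $1$-dimensional subspaces of $W$, except possibly when $r=2$ and one of the following holds:
\begin{enumerate}
\item[(i)] $k\le2$, or $k=3$ and $E$ is extraspecial;
\item[(ii)] $k\in\{4,5\}$ and $E$ is extraspecial of plus type.
\end{enumerate}
In case {\rm(ii)} they have the same orbits on the singular vectors of $W$.
\end{theorem}
\begin{proof}
We exclude case (i). Call a nonzero $w\in W$ {\it split} if a preimage of $w$ in $E$ has an eigenvalue in $F$. If $E$ is an extraspecial $2$-group and $q\equiv3\pmod4$, then the split vectors are the singular ones. Otherwise all nonzero vectors are split.

\medskip
{\bf Step 1:} {\it split vectors.} The group $W$ acts on the points of $V$. We claim that, for split $w$, some point $x$ has stabilizer $\langle w\rangle$ in $W$. Given this and $h\in H$, choose $g\in G$ with $x^h=x^g$. Then $\langle w\rangle^h=\langle w\rangle^g$, as required.

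Let $V_0$ be an eigenspace of a preimage of $w$. It has dimension $r^{k-1}$, and its stabilizer in $W$ is $w^\perp$. So we may assume that $k\ge2$. The points of $V_0$ with larger stabilizer lie in eigenspaces of the subgroups of order $r$ in $w^\perp/\langle w\rangle$. These have codimension $r^{k-2}(r-1)$ in $V_0$, so they do not cover $V_0$ if
$$
r\,\frac{r^{2k-2}-1}{r-1}\le q^{\,r^{k-2}(r-1)}.
$$
This holds for odd $r$, because $q>r$. It holds for $r=2$ unless $(k,q)=(4,3)$ or $(3,5)$. For $(4,3)$ only singular vectors contribute, so there are at most $70\le3^4$ eigenspaces. For $(3,5)$ the eigenspaces are $30$ projective lines. On each of them $W$ induces a four-group whose involutions together fix all six points. So each of these points lies on three of the lines, and only $60$ of the $156$ points of $V_0$ are covered.

\medskip
It remains to treat the set $\Sigma$ of nonsingular vectors when $E$ is an extraspecial $2$-group and $q\equiv3\pmod4$. Here $k\ge4$ for minus type, and $k\ge6$ for plus type. Put $j=3$ and $j=6$, respectively.

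\medskip
{\bf Step 2:} {\it a point that determines a subset of $\Sigma$.} Write
$$
E=E_0\circ E_1\circ\dots\circ E_j,\qquad V=V_0\otimes V_1\otimes\dots\otimes V_j,
$$
where $E_1,\dots,E_j$ are quaternion of order $8$, and $E_0$ has plus type, or order $2$ if $k=j$. For $i\ge1$, the group $E_i$ preserves a symplectic form $\beta_i$ on the plane $V_i$; choose $0\ne v_i\in V_i$. Realize $E_0$ as usual by signed permutation matrices, let $\beta_0$ be the standard symmetric form, and let $v_0$ be a basis vector. The product $\beta$ of the $\beta_i$ is the unique $E$-invariant bilinear form up to a scalar, so $N$ preserves it up to scalars. Let $x$ be the point spanned by $v=v_0\otimes\dots\otimes v_j$. Then $N_x$ preserves
$$
D=\{eZ(E):\ e\in E,\ \beta(v,v^e)\ne0\}.
$$

Let $A_i$ be the image of $E_i$ in $W$ for $i\ge1$, and let $S$ be the image of the diagonal subgroup of $E_0$. The $A_i$ are anisotropic planes, $S$ is totally singular, and $S^\perp=S+A_1+\dots+A_j$. A noncentral element of $E_i$ has no eigenvector in $V_i$, and $\beta_0(v_0,v_0^e)\ne0$ exactly when $e\in E_0$ is diagonal. Therefore
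$$
D=S+(A_1\setminus0)+\dots+(A_j\setminus0).
$$
The {\it weight} of $w\in S^\perp$ is the number of its nonzero components in $A_1,\dots,A_j$. The set $D\cap(D+w)$ has $2^i3^{j-i}|S|$ elements if $w$ has weight $i$, and is empty if $w\notin S^\perp$. Hence $N_x$ preserves the set $\Gamma\subseteq\Sigma$ of vectors of weight $1$.

\medskip
{\bf Step 3:} {\it the images of $\Gamma$ span the permutation module $\mathbb C\Sigma$.} By Witt's theorem, $N$ has rank $3$ on $\Sigma$. So $\mathbb C\Sigma$ is the sum of the constants and two nonisomorphic irreducible modules. Suppose that the characteristic function of $\Gamma$ generates a proper submodule. Then it is the sum of a constant and an eigenvector of the nonorthogonality graph on $\Sigma$. Consequently all vectors of $\Sigma\setminus\Gamma$ have the same number of neighbors in~$\Gamma$.

A vector of odd weight $i$ is nonsingular and has $2i|S|$ neighbors in $\Gamma$. For $j=6$, weights $3$ and $5$ give a contradiction. For $j=3$ we have $S\ne0$, so there is a nonsingular vector outside $S^\perp$. It has $|\Gamma|/2=9|S|/2$ neighbors in $\Gamma$, whereas a vector of weight $3$ has $6|S|$. This is again a contradiction.

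\medskip
We finish as in the Livingstone--Wagner theorem~\cite{LW}. By Steps 2 and 3, $\mathbb C\Sigma$ is a quotient of the permutation module on $x^N$. The groups $G$ and $H$ have the same fixed vectors in the latter module. By averaging, the same holds in $\mathbb C\Sigma$. So they have the same orbits on $\Sigma$.
\end{proof}

\begin{lemma}\label{regular}
If $H$ is nonsolvable, then $r\le7$ and $|V|$ is bounded by an absolute constant.
\end{lemma}
\begin{proof}
Let $g\in N$ be $F$-linear and nonscalar, and let $U$ be an eigenspace of $g$. If $g\in F^\times E$, then $\dim U=n/r$. Otherwise $g$ acts nontrivially on $W$, so $[g,e]\in E\setminus Z(E)$ for some $e\in E$. This commutator is trivial on $U\cap U^e$, whence $2\dim U-n\le n/r$. By Lemma~\ref{fix}, every element of prime order in $N/F^\times$ fixes a proportion less than $2q^{-n(r-1)/(2r)}$ of the points.

Since $GF^\times\ne HF^\times$, the group $N/F^\times$ has no regular orbit on points. Its order is less than $r^{2k^2+3k+1}$. Therefore
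$$
q^{\,r^{k-1}(r-1)/2}<2r^{2k^2+3k+1}.
$$
If $r\ge11$, then $q\ge23$ and $q>r$, and this inequality is false. For $r\le7$ it has finitely many solutions.
\end{proof}

\section{Primitive linear groups: quasisimple subgroups}\label{s5}
In this section $(G,H)$ is a pair on $V$, and $L\trianglelefteq H$ is quasisimple and irreducible. Define $F=\GF(q)$ as in~\eqref{tens} with $M=L$, and put $n=\dim_FV$ and $T=L/Z(L)$. Bars denote images in $\PGaL(n,q)$. The group $\ov H$ is almost simple with socle $T$, and $T$ fixes no point. So every point $x$ gives a factorization
\begin{equation}\label{fact}
\ov H=\ov G\,\ov H_x
\end{equation}
with a solvable factor and a core-free factor. We need the following parts of the classification of such factorizations \cite[Theorem~1.1 and Propositions~4.1, 4.3, 4.4]{LX}; for (i), see also \cite[Theorem~D]{LPS90}.

\begin{theorem}\label{lx}
Let $AB$ be an almost simple group with socle $T$, where $A$ is a solvable subgroup and $B$ is a core-free subgroup.
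\begin{enumerate}
\item[(i)] If $T=\alt(m)$ and $m\ge10$, then for some $k$ with $1\le k\le5$, the group $A$ is $k$-homogeneous and $\alt(m-k)\le B\le\sym(m-k)\times\sym(k)$.
\item[(ii)] If $T\notin\cL$ is not alternating and is not $M_{11}$, $\PSU(3,8)$, or $\PSU(4,8)$, then $T$ and $K=B^\infty$ appear in Table~{\rm\ref{tab}}.
\item[(iii)] If $T=\PSU(3,8)$, then one of $A\cap T$ and $B\cap T$ lies in $19{:}3$, and the other lies in a Borel subgroup. If $T=\PSU(4,8)$, then either $B^\infty=\SU(3,8)$, or $B^\infty=2^{12}{:}\SL(2,64)$ and $A\cap T\le513{:}3$.
\item[(iv)] If $T=\PSL(d,s)$, then one of the following holds:
\begin{enumerate}
\item[(a)] $A\cap T$ normalizes a Singer subgroup, and $B\cap T\trianglerighteq s^{d-1}{:}\SL(d-1,s)$;
\item[(b)] $d\in\{2,4\}$, and $s(s^{d-1}-1)/2$ divides $|T:B\cap T|$;
\item[(c)] $d=2$ and $s\in\{4,5,7,9,11,16,19,23,29,59\}$; or $d=3$, $s\le8$, and $B$ is solvable; or $d=4$ and $s\le4$; or $(d,s)=(5,2)$.
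\end{enumerate}
\end{enumerate}
\end{theorem}

Table~\ref{tab} has three further columns. The number of subgroups $K$ that can occur for the given $T$ is at most $c$, and $\delta$ divides every $|T:N_T(K)|$. For the families of classical groups these values come from counting nonsingular points or quadratic forms, allowing for graph automorphisms. For the individual groups they are taken from~\cite{Atlas}. Finally, $n_0$ is a lower bound for the degree of a nontrivial projective representation of $T$ in any characteristic not dividing $\delta$; see \cite[5.3.7--5.3.9]{KL}. Members of $\cL$, and groups that have a row of their own, are excluded from the families.

\begin{table}[ht]
\caption{Core-free factors}\label{tab}
\small
\begin{tabular}{|l|l|c|c|c|}
\hline
$T$ & $K$ & $c$ & $\delta$ & $n_0$\\
\hline
$\alt(m)$, $m\ge10$ & $\alt(m-1)$ & $m$ & $m$ & $m-2$\\
$\Sp(2m,s)$, $s$ even, $m\ge2$, $s^m\ge16$ & $\Omega^-(2m,s)$ & $s^{2m}$ & $2$ & $s^m$\\
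$\PSp(4,s)$, $s$ odd & $\PSL(2,s^2)$ & $s^4/2$ & $2s$ & $\frac{s^2-1}2$\\
$\PSU(2m,s)$, $m\ge2$ & $\SU(2m-1,s)$ & $2n_0^2$ & $s$ & $\frac{s^{2m}-1}{s+1}$\\
$\Omega(2m+1,s)$, $s$ odd, $m\ge3$ & $\Omega^-(2m,s)$ & $s^{2m}$ & $s$ & $s^m$\\
$\POm^+(2m,s)$, $m\ge4$ & $\Omega(2m-1,s)$ & $2s^{2m}$ & $s$ & $s^m$\\
\hline
$\Sp(6,2)$ & $\Omega^-(6,2)$, $\alt(8)$ & $64$ & $2$ & $7$\\
$\PSp(6,3)$ & $\PSL(2,27)$ & $155520$ & $30$ & $13$\\
$\PSU(3,3)$ & $\PSL(2,7)$ & $36$ & $6$ & $6$\\
$\PSU(3,5)$ & $\alt(7)$ & $150$ & $10$ & $20$\\
$\PSU(4,3)$ & $\SU(3,3)$, $\PSL(3,4)$ & $864$ & $54$ & $6$\\
$\Omega(7,3)$ & $\Omega^-(6,3)$, $G_2(3)$, $\Sp(6,2)$ & $8829$ & $3$ & $27$\\
$\Omega^+(8,2)$ & $\Sp(6,2)$, $\alt(9)$ & $3240$ & $120$ & $8$\\
$\POm^+(8,3)$ & $\Omega(7,3)$, $\Omega^+(8,2)$ & $120204$ & $3$ & $234$\\
\hline
$M_{12}$ & $M_{11}$, $\PSL(2,11)$ & $312$ & $12$ & $6$\\
$M_{22}$ & $\PSL(3,4)$ & $22$ & $22$ & $6$\\
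$M_{23}$ & $M_{22}$, $\PSL(3,4)$, $2^4{:}\alt(7)$ & $529$ & $23$ & $11$\\
$M_{24}$ & $M_{23}$ & $24$ & $24$ & $11$\\
$J_2$ & $\PSU(3,3)$ & $100$ & $100$ & $6$\\
$HS$ & $M_{22}$ & $100$ & $100$ & $20$\\
$He$ & $\Sp(4,4)$ & $2058$ & $42$ & $18$\\
$Suz$ & $G_2(4)$ & $1782$ & $6$ & $12$\\
\hline
\end{tabular}
\end{table}

The next lemma exploits the fact that~\eqref{fact} holds for all points at once.

\begin{lemma}\label{cover}
Let $\cK$ be a set of subgroups of $T$ such that every point is fixed by a member of $\cK$. Assume that each $K\in\cK$ has a conjugate with which it has no common fixed point. Then
$$
q^{\lceil n/2\rceil}<\sum_{K\in\cK}|K:K'|.
$$
\end{lemma}
\begin{proof}
The points fixed by $K$ are those lying in the common eigenspaces of its preimage in $L$. There are at most $|K:K'|$ such eigenspaces. Each of them meets one of its images in zero, and so has dimension at most $\lfloor n/2\rfloor$. Together, over all $K\in\cK$, they cover $V$.
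\end{proof}

\begin{lemma}\label{defining}
Let $T$ be $\PSL(d,s)$, $\PSU(3,8)$, or $\PSU(4,8)$, and let $p$ be its defining characteristic. If every point is fixed by a Sylow $p$-subgroup of $T$, then $L=\SL(n,q)$.
\end{lemma}
\begin{proof}
A Sylow $p$-subgroup fixes exactly one point \cite[Theorem~4.3]{Cur}. So $LF^\times$ is transitive on the nonzero vectors. The result now follows from Hering's classification of transitive linear groups \cite[Appendix~1]{Lie}.
\end{proof}

\begin{theorem}\label{quasi}
The group $T$ belongs to $\cL$.
\end{theorem}
\begin{proof}
Suppose not. We apply Theorem~\ref{lx} to~\eqref{fact}.

\medskip
{\bf Case 1:} $T$ is not $M_{11}$, $\PSU(3,8)$, or $\PSU(4,8)$. If $T=\alt(m)$, then $m\ge10$ is not a prime power. So $\ov G$ is not primitive on $m$ letters, and $k=1$ in Theorem~\ref{lx}(i). Thus in all cases the set $\cK$ of the groups $T_x^\infty$ is described by Table~\ref{tab}.

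We check the hypothesis of Lemma~\ref{cover}. If two distinct conjugates of $K\in\cK$ fix $x$, then both are proper subgroups of $T_x^\infty$. The only proper inclusions within a row of the table are $\PSL(2,11)<M_{11}$ in $M_{12}$, and $\PSL(3,4)<M_{22}$ in $M_{23}$. There we choose two conjugates with no common fixed letter in the actions of degree $12$, respectively $23$. Hence the lemma applies. Also $\delta$ divides the length of every orbit of $T$ on points. Therefore
$$
q^{\lceil n/2\rceil}<c,\qquad \delta\ \Big|\ \frac{q^n-1}{q-1},\qquad p\nmid\delta,\qquad n\ge n_0.
$$
The first, third, and fourth conditions leave only the following values of $(q,n)$:
\begin{itemize}
\item $(5,6)$, $(5,7)$, $(5,8)$, $(7,6)$ for $\PSU(4,3)$;
\item $(7,8)$ for $\Omega^+(8,2)$, and $(5,6)$ for $M_{12}$;
\item $(3,6)$, $(3,7)$, $(3,8)$ for $J_2$;
\item $(2,n)$ with $11\le n\le18$ for $M_{23}$.
\end{itemize}
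The second condition removes all of them except $(2,11)$ for $M_{23}$. The two modules of this dimension come from the binary Golay code, and have orbit lengths $23,253,1771$ and $253,506,1288$. But $|\ov G|$ is divisible by $23$, so $\ov G\le23{:}11$ has order at most $253$, a contradiction.

\medskip
{\bf Case 2:} $T=M_{11}$. We use \cite{Atlas,ModAtlas}. Suppose that $11\nmid|\ov G|$. Then every $T_x$ contains a subgroup of order $11$, and has index divisible by $12$. Hence $p\ge5$, and so $n\ge9$. Two suitable subgroups of order $11$ generate $T$, so Lemma~\ref{cover} gives $5^5<144\cdot11$, which is false.

Thus $\ov G\le11{:}5$, and every $T_x$ is a maximal subgroup $M_{10}$ or $M_9{:}2$, of index $11$ or $55$. Now $q^{\lceil n/2\rceil}<11\cdot2+55\cdot4=242$, and $11$ divides $(q^n-1)/(q-1)$. The only irreducible modules that qualify have $(q,n)=(2,10)$ or $(3,5)$. The first is the deleted permutation module, which has an orbit of length $165$. On the others, the orbits on points have lengths $11,110$ or $55,66$. This contradicts $|\ov G|\le55$.

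\medskip
{\bf Case 3:} $T=\PSU(3,8)$ or $\PSU(4,8)$. For $\PSU(3,8)$ there are two possibilities. If $\ov G\cap T\le19{:}3$, then $|\ov G|$ divides $1026$, and every $T_x$ is a Borel subgroup $2^{3+6}{:}21$, of index $513$. Otherwise $19\nmid|\ov G|$, and every $T_x$ contains a subgroup of order $19$.

Suppose that $p$ is odd. Then $n\ge56$ by \cite[5.3.9]{KL}. We apply Lemma~\ref{cover} to the subgroups just named for $\PSU(3,8)$, and to the groups $T_x^\infty$ for $\PSU(4,8)$. No stabilizer contains two distinct conjugates of one of them. We obtain $3^{28}<2\cdot10^6$, which is false.

So $p=2$, and some point is fixed by a Sylow $2$-subgroup. By Theorem~\ref{lx}(iii), $\ov G\cap T$ lies in $19{:}3$ or $513{:}3$, respectively. In the second case $5\nmid|\ov G|$, which excludes $T_x^\infty=\SU(3,8)$. Hence in both cases every point is fixed by a Sylow $2$-subgroup, contrary to Lemma~\ref{defining}.
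\end{proof}

The remaining two lemmas are needed only for Theorems~\ref{B} and~\ref{C}.

\begin{lemma}\label{sylow}
Let $T=\PSL(d,s)$, where $s$ is a power of the prime $r$. If every vector is fixed by a Sylow $r$-subgroup of $L$, then $L=\SL(n,q)$. The hypothesis holds if $r\nmid|Z(L)|$ and the derived subgroup of every $T_x$ contains a Sylow $r$-subgroup of $T$.
\end{lemma}
\begin{proof}
The last statement holds because the derived subgroup of $L_x$ acts trivially on $x$. By Lemma~\ref{defining}, it remains to exclude $p\ne r$.

If $d=2$, then any two Sylow $r$-subgroups generate $L$. So their $s+1$ fixed spaces, of a common dimension $a$, partition the nonzero vectors. Hence $q^n-1=(s+1)(q^a-1)$, and $p$ divides $s$.

Let $d\ge3$. As $Z(L)$ is scalar, the hypothesis gives $r\nmid|Z(L)|$. So the unipotent radical of the stabilizer of a point of the natural module lifts to a subgroup $A\le L$ of order $s^{d-1}$. Its normalizer is transitive on its nontrivial characters. If $p\ne r$, then $C_V(A)$ therefore has codimension at least $s^{d-1}-1$. But $A$ has fewer than $2s^{d-1}\le2^{s^{d-1}-1}$ conjugates, so their fixed spaces cannot cover $V$.
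\end{proof}

\begin{lemma}\label{large}
If $|V|$ exceeds an absolute constant, then $L=\SL(n,q)$.
\end{lemma}
\begin{proof}
Choose $\alpha\ge4$ such that every element of prime order in $\aut(T)$ has $\alpha$ conjugates under $T$ which generate a group containing $T$. Eigenspaces of such elements have codimension at least $n/\alpha$. Since $\ov G\ne\ov H$, the group $\ov H$ has no regular orbit on points. So Lemma~\ref{fix} gives
\begin{equation}\label{bound}
|V|<(2|\aut(T)|)^\alpha.
\end{equation}
Thus we may assume that $|T|$ is large.

If $T=\alt(m)$, then Lemma~\ref{cover} applies to the conjugates of $\alt(m-5)$. It gives $2^{(m-2)/2}<m^5$, which bounds $m$. So, by Theorem~\ref{quasi}, let $T=\PSL(d,s)$. We may take $\alpha=d+3$ by \cite[\S\S3--4]{GS}. If $p\nmid s$, then $n\ge(s^{d-1}-1)/2$ by \cite[5.3.9]{KL}, and~\eqref{bound} bounds $|T|$.

Hence $p\mid s$. Some point is fixed by a Sylow $p$-subgroup, and case (a) of Theorem~\ref{lx}(iv) holds for it. So $|\ov G\cap T|$ divides $d(s^d-1)/(s-1)$. If $d\in\{2,4\}$, then the $p$-part of $|\ov G|$ is $O(\log s)$, which excludes case (b). Thus (a) holds for all points. If $d\ge3$, then $s^{d-1}{:}\SL(d-1,s)$ is perfect. If $d=2$, then $|T:T_x|=O(s\log s)$, so $T_x$ is a Frobenius group with kernel of order $s$. In both cases Lemma~\ref{sylow} applies.
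\end{proof}

\section{Composition factors of the closure}\label{s6}

\begin{theorem}\label{linear}
If $(G,H)$ is a pair, then every nonabelian composition factor of $H$ belongs to $\cL$.
\end{theorem}
\begin{proof}
We use induction on $|V|$, for all characteristics at once. Assume that $H$ is nonsolvable. If $H$ is reducible, then we apply Lemma~\ref{basic}(i), noting that the kernel of the action on $U$ and $V/U$ is a $p$-group. If $H$ is imprimitive, then we apply Lemma~\ref{basic}(ii),\,(iii) and Lemma~\ref{subsets}.

Let $H$ be primitive. Let $M$ be the product of a conjugacy class of components or, if there are none, the group $E$ of Lemma~\ref{fitting}. As $M$ is nonabelian, $\dim_FX>1$ in~\eqref{tens}. By Lemma~\ref{tensor} and induction, we may assume that $\dim_FY=1$, so that $M$ is irreducible.

\medskip
{\bf Case 1:} $M=L_1\cdots L_t$. Put $T=L_1/Z(L_1)$. The group $C_H(M)$ is scalar and $\aut(T)/T$ is solvable. So a nonabelian composition factor of $H$ is either $T$, or a composition factor of the group induced on the set of the $L_i$. Those of the second kind lie in $\cL$ by Lemmas~\ref{induced} and~\ref{subsets}. We have $T\in\cL$ by Theorem~\ref{quasi} if $t=1$, and by Lemma~\ref{induced} and induction if $t>1$.

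\medskip
{\bf Case 2:} $M=E$. It suffices to consider the irreducible group $H^W$. Outside the exceptions of Theorem~\ref{sympl}, adjoining the scalars to $G^W$ and $H^W$ gives a pair on $W$. Since $|W|=r^{2k}<q^{r^k}=|V|$, induction applies.

In exception (i), $H^W$ embeds in $\Sp(4,2)\cong\sym(6)$, $O^+(6,2)\cong\sym(8)$, or $O^-(6,2)\cong\PSp(4,3).2$. All nonabelian simple sections of these groups lie in $\cL$.

In exception (ii), suppose that $H^W$ has a nonabelian composition factor outside $\cL$, and put $J=H^W\cap\Omega^+(2k,2)$. We use the lists of maximal subgroups in \cite{Atlas,BHR}. Every proper subgroup of $\Omega^+(10,2)$ is reducible. If $J$ were one, then $W$ would be the sum of two $5$-dimensional $J$-modules; but all nonabelian simple sections of $\GL(5,2)$ lie in $\cL$. A proper subgroup of $\Omega^+(8,2)$ with a nonabelian composition factor outside $\cL$ is $\Sp(6,2)$ or has socle $\PSU(3,3)$. The latter is excluded by Clifford's theorem, since $\PSU(3,3)$ has no nontrivial irreducible module over $\GF(2)$ of dimension dividing $8$.

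So $H^W$ is almost simple, with socle $\Omega^+(2k,2)$ or $\Sp(6,2)$. The number of nonzero singular vectors is odd, so one of them has a stabilizer $B$ of odd index. By Theorem~\ref{sympl}, $H^W=G^WB$. This contradicts Theorem~\ref{lx}(ii), because $\delta$ is even for these socles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The groups $\AGL(1,q)$ and Examples~\ref{ex1} and~\ref{ex2} show that every member of $\cL$ occurs. Conversely, let $G\le H$ be $2$-equivalent, with $G$ solvable. By Lemmas~\ref{prim} and~\ref{affine}, we may assume that they are primitive and have a common abelian socle $V$. Their point stabilizers form a pair on $V$, and Theorem~\ref{linear} applies.
\end{proof}

\section{Solvability of the closure}\label{s7}
We call a pair $(G,H)$ {\it critical} if $H$ is primitive and nonsolvable, and $H^U$ is solvable for every proper TI-subspace $U$.

\begin{lemma}\label{exist}
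Let $(G,H)$ be a pair on $V$ with $H$ nonsolvable. Then $V\rtimes G$ has a $2$-transitive section of degree at least $5$, or a section $V^*\rtimes G^*$, where $(G^*,H^*)$ is a critical pair on $V^*$ and $|V^*|\le|V|$. Every solvable permutation group with nonsolvable $2$-closure also has a section of one of these two kinds.
\end{lemma}
\begin{proof}
Passing to an invariant subspace, a quotient, or a TI-subspace replaces $V\rtimes G$ by a section. So we may assume that $H$ is irreducible and induces a solvable group on every proper TI-subspace. If $H$ is imprimitive, then it induces a nonsolvable group on the set of summands, and Lemma~\ref{subsets} applies. The last statement now follows from Lemmas~\ref{prim} and~\ref{affine}.
\end{proof}

\begin{lemma}\label{critical}
Let $(G,H)$ be a critical pair, and let $M\trianglelefteq H$ be nonabelian.
\begin{enumerate}
\item[(i)] In the notation of \eqref{tens}, the group $H(X)$ is nonsolvable.
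\item[(ii)] If $M$ is nonsolvable, then it is irreducible.
\item[(iii)] If $L_1,\dots,L_t$ is a conjugacy class of components, then $t\le2$. If $t=2$, then $|L_1|$ divides $|G|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For nonzero $x\in X$ and $y\in Y$, both $x\otimes Y$ and $X\otimes y$ are TI-subspaces, and the first is proper. If $H(X)$ is solvable, then $H^\infty$ acts faithfully on the first; and $M$ always acts faithfully on the second. This proves (i) and (ii).

By (ii), the notation of Lemma~\ref{induced} applies in (iii). If $t\ge3$, put
$$
U=X_1\otimes(a_2\otimes\dots\otimes a_t+b_2\otimes\dots\otimes b_t).
$$
A nonzero vector of $U$ has $i$-rank $1$ only for $i=1$, so it determines $U$. Hence $U$ is a proper TI-subspace on which $L_1$ acts faithfully, a contradiction. If $t=2$, then a tensor of full rank lies in a regular orbit of $L_1$, and we apply Lemma~\ref{basic}(iv).
\end{proof}

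\begin{proof}[Proof of Theorem~\ref{B}]
Let $\cE$ consist of the groups $V\rtimes G$, where $(G,H)$ is a critical pair and $G$ is intransitive on $V\setminus0$. The $2$-closure of such a group contains $V\rtimes H$, so it is nonsolvable. By Lemma~\ref{exist}, it suffices to bound $|V|$.

Suppose that $H$ has no components, and use the notation of Lemma~\ref{fitting}. By Lemmas~\ref{critical}(i), \ref{tensor}, and~\ref{regular}, the irreducible submodules of $V$ for each $E_r$ have bounded order. So $p$ and $|C:Z|$ are bounded. By Schur's theorem, $|C'|$ is bounded. Since $C'$ is nonsolvable, it is irreducible, and so $|V|$ is bounded.

Now let $L_1,\dots,L_t$ be a class of components. If $t=1$, then Lemma~\ref{large} bounds $|V|$, because $\SL(n,q)$ is transitive on nonzero vectors. Let $t=2$, and suppose that $|X_1|$ is large. By Lemmas~\ref{induced} and~\ref{large}, $L_i=\SL(X_i)$, and the solvable group $G_i(X_i)$ is transitive on $X_i\setminus0$. By Huppert's theorem~\cite{Hup}, it lies in $\GaL(1,|X_1|)$. So the $p$-part of $|G|$ is at most $2(\log_p|X_1|)^2$. The $p$-part of $|L_1|$ is at least $|X_1|^{1/2}$, contrary to Lemma~\ref{critical}(iii).
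\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The groups $\AGL(1,q)$ show that the condition is necessary. Assume that
\begin{equation}\label{pi}
u(u-1)\ \text{is not a $\pi$-number for any prime power $u\ge5$.}
\end{equation}
If $2\notin\pi$, then we use Wielandt's theorem on groups of odd order and the Feit--Thompson theorem. So let $2\in\pi$. Taking $u=9,5,8,17,32$, we see that
$$
3,\ 5,\ 7,\ 17,\ 31\notin\pi.
$$
Suppose that the theorem fails. By Lemma~\ref{exist}, there is a critical pair $(G,H)$ such that $V\rtimes G$ is a $\pi$-group. Choose one with $|V|$ minimal.

\medskip
{\bf Case 1:} $H$ has no components. Take $M=E$ as in Lemma~\ref{fitting}. By Lemma~\ref{critical}(i), the groups $H(X)$ and $H^W$ are nonsolvable. We have $r\in\pi$ by Lemma~\ref{basic}(iv), and $r\le7$ by Lemma~\ref{regular}. So $r=2$ and $k\ge2$. By Lemma~\ref{exist} and minimality, $(G^W,H^W)$ is not a pair. Hence we are in an exception of Theorem~\ref{sympl}.

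Now $G^W$ embeds in $\Sp(6,2)$ or $O^+(10,2)$. The odd primes dividing their orders are not in $\pi$, so $G^W$ is a $2$-group. The number of vectors of $W$ represented by noncentral involutions is odd. So $G$ fixes one of them, and permutes the two eigenspaces of the corresponding involution on $V$. Then $H$ preserves their union, and so permutes them as well. This contradicts primitivity.

\medskip
{\bf Case 2:} $H$ has a component $L$. By Theorem~\ref{linear}, $T=L/Z(L)\in\cL$. Since $3\nmid|G|$, Lemma~\ref{critical} shows that $L$ is normal and irreducible. So we are in the setting of Section~\ref{s5}, and all orbits of $L$ on vectors and on points have $\pi$-length. By~\eqref{pi}, $G$ is intransitive on $V\setminus0$, whence $L\ne\SL(n,q)$.

Let $T=\alt(m)$ with $m\ge10$. Then $m$ is a prime power, so $\ov G$ is not $2$-homogeneous by~\eqref{pi}. Thus every $T_x$ is $\alt(m-1)$, and Lemma~\ref{cover} gives $2^{(m-2)/2}<m$, which is false.

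Next, let $T$ be one of
\begin{gather*}
\alt(7),\ \alt(8)\cong\PSL(4,2),\ \alt(9),\ \PSp(4,3),\\
\PSL(2,16),\ \PSL(3,4),\ \PSL(4,4),\ \PSL(5,2).
\end{gather*}
Then every $|T:T_x|$ is a power of $2$. By~\cite{Gur}, $T=\alt(8)$ and all these indices equal $8$. So $p$ is odd and $n\ge4$, and Lemma~\ref{cover} gives $3^2<8$, a contradiction.

It remains to consider the other groups $T=\PSL(d,s)$. Let $r$ be the prime dividing $s$. By Lemma~\ref{sylow}, $r\in\pi$. This also excludes $\PSL(2,4)\cong\PSL(2,5)$ and $\PSL(3,2)\cong\PSL(2,7)$. If $d=2$, then $s\ge8$, so by~\eqref{pi} some prime $\ell\notin\pi$ divides $s-1$. It divides every $|T_x|$.

We go through the cases of Theorem~\ref{lx}(iv). Case (b) contradicts~\eqref{pi} with $u=s^{d-1}$. In case (c), the remaining possibilities are as follows.
\begin{itemize}
\item If $d=2$ and $s=19,23,29,59$, then $|T_x|$ is divisible by $45,33,105,435$, respectively. There is no such proper subgroup.
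\item If $T=\PSL(2,11)$, then $15$ divides every $|T_x|$, so every $T_x$ is one of the $22$ subgroups $\alt(5)$. Hence $11$ divides $(q^n-1)/(q-1)$, so $p\ne11$ and $n\ge5$. Lemma~\ref{cover} gives $q=2$ and $n\le6$, contrary to this divisibility.
\item If $T=\PSL(3,8)$ and $T_x$ is solvable, then $T_x$ has a Hall subgroup of order $3^2\cdot7^2$, with a normal Sylow $7$-subgroup. But the normalizer of the latter in $T$ is $7^2{:}\sym(3)$.
\end{itemize}
So case (a) holds for all points. The groups with exceptional Schur multiplier have been excluded, so $r\nmid|Z(L)|$. If $d\ge3$, then $s^{d-1}{:}\SL(d-1,s)$ is perfect. If $d=2$, then $T_x$ is a Frobenius group with kernel of order $s$, because $\ell$ divides its order. Now Lemma~\ref{sylow} gives $L=\SL(n,q)$, the final contradiction.
\end{proof}

We end by showing that the set $\cE$ cannot be omitted from Theorem~\ref{B}.

\begin{example}\label{golay}
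Let $V$ be the quotient of $\GF(3)^{11}$ by the cyclic ternary Golay code. This code is perfect, so the nonzero elements of $V$ correspond to the vectors of weight $1$ and $2$. It is preserved by $\PSL(2,11)$ acting on the coordinates, and the subgroup $11{:}5$ is $2$-homogeneous. Hence $G=\langle-1\rangle\times(11{:}5)$ and $H=\langle-1\rangle\times\PSL(2,11)$ have the same orbits
$$
\{0\},\qquad\{\pm e_i\},\qquad\{\pm(e_i+e_j)\},\qquad\{e_i-e_j\}\qquad(i\ne j).
$$
So the $2$-closure of $V\rtimes G$ is nonsolvable. The only prime power $u\ge5$ for which $u(u-1)$ divides $|V\rtimes G|=3^5\cdot110$ is $11$, and $G\not\cong\AGL(1,11)$. Thus $V\rtimes G$ has no $2$-transitive section of degree at least $5$.
\end{example}

\end{document}
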